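\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oPhi}{\overline{\Phi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Local homotopy type of 15-vertex triangulations of manifolds like the quaternionic projective plane}
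\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Brehm and K\"uhnel (1987), a $15$-vertex combinatorial $8$-manifold is either a sphere or a manifold like the quaternionic projective plane. Manifolds of the latter kind form six homotopy types and infinitely many PL types. Conjecturally, only $\HP^2$ occurs with $15$ vertices; Gorodkov and Gaifullin confirmed this by computer for the known examples. We prove the conjecture locally at every prime: each $15$-vertex homology $8$-manifold that is not a homology sphere is $p$-locally homotopy equivalent to $\HP^2$ for all $p$. No symmetry is assumed and no computer is used. In particular, two of the six homotopy types admit no $15$-vertex triangulation. The full conjecture remains open. The proof rests on a construction of `projective lines' in the triangulation, which works in dimensions $4$, $8$, and $16$. It also shows that no vertex link in these triangulations is polytopal.
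\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial complex is a \textit{homology $d$-manifold} if it is pure of dimension $d$ and the link of each nonempty simplex $\sigma$ has the integral homology of $S^{d-\dim\sigma-1}$. Every triangulation of a closed topological manifold has this property. We write $P^j$ for the Steenrod reduced powers modulo $3$, and $P=\sum_jP^j$.

Brehm and K\"uhnel~\cite{BK87} showed that a combinatorial $d$-manifold different from the sphere has at least $3d/2+3$ vertices. Equality forces $d\in\{2,4,8,16\}$ and makes the manifold `like a projective plane' in the sense of Eells and Kuiper~\cite{EK}. Novik~\cite{Nov} obtained the corresponding statement for homology manifolds.

In dimension $8$ this leaves many candidates. Let $\xi_k$ be the oriented vector bundle of rank $4$ over $S^4$ with Euler number $1$ and Pontryagin number $2(2k-1)$, and let $Y_k$ be its Thom space. By Kramer's classification~\cite{Kra03}, the PL $8$-manifolds like a projective plane are exactly the $Y_k$ with $k\ge1$. We have $Y_1=\HP^2$ and $p_1^2[Y_k]=4(2k-1)^2$. These manifolds fall into six homotopy types~\cite{EK}.

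The first three $15$-vertex examples are due to Brehm and K\"uhnel~\cite{BK92}, and Gorodkov~\cite{Gor} identified them with $\HP^2$ by computing $p_1$. Gaifullin~\cite{Gai15} found more than $670000$ further examples and classified those having at least four symmetries. Computations of $p_1$ again showed that all his examples are $\HP^2$. He states the following conjecture, which goes back to~\cite{AM,BK92}.

\begin{conj}[{\cite[Conjecture 10.1(1)]{Gai15}}]\label{conj}
A $15$-vertex homology $8$-manifold that does not have the homology of $S^8$ is a combinatorial triangulation of $\HP^2$.
\end{conj}

The results just quoted treat explicitly given complexes, and a list of all $15$-vertex examples is not available. We know of no earlier result that excludes any of the six homotopy types. Our main theorem applies to all examples at once.

\begin{theorem}\label{thm_main}
Let $K$ be a $15$-vertex homology $8$-manifold that does not have the homology of $S^8$. Then
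\begin{enumerate}
\item the operation $P^1\colon H^4(K;\F_3)\to H^8(K;\F_3)$ is an isomorphism;
\item for every integer $r\ge2$ there is a map $\HP^2\to K$ inducing an isomorphism in homology with coefficients in $\Z/r$.
\end{enumerate}
In particular, the localizations of $K$ and $\HP^2$ at any prime are homotopy equivalent.
\end{theorem}

\begin{cor}\label{cor_main}
If $k\equiv2\pmod3$, then no manifold homotopy equivalent to $Y_k$ has a triangulation with $15$ vertices. Every $15$-vertex combinatorial $8$-manifold $K$ other than the sphere satisfies $p_1^2[K]\equiv4\pmod{96}$.
\end{cor}

\begin{remark}
The manifold $Y_k$ is smoothable if and only if $56$ divides $k(k-1)$, see~\cite{EK}. Thus the corollary excludes both the first PL candidate after $\HP^2$, namely $Y_2$, and the first smoothable one, namely $Y_8$.
\end{remark}

\begin{remark}
Theorem~\ref{thm_main} falls short of Conjecture~\ref{conj}. It determines the local homotopy type at every prime, but four of the six homotopy types have these localizations, and we do not distinguish between them. We also obtain no restriction on the homotopy type of the $27$-vertex $16$-manifolds constructed in~\cite{Gai27}.
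\end{remark}

The geometric part of the proof works in all three dimensions $4$, $8$, and $16$. It attaches to each vertex a subcomplex that behaves like the line polar to a point of a projective plane.

\begin{theorem}\label{thm_lines}
Let $m\in\{2,4,8\}$, let $K$ be a homology $2m$-manifold with $3m+3$ vertices that does not have the homology of $S^{2m}$, and let $v$ be a vertex of $K$.
\begin{enumerate}
\item The barycentres of the simplices $\sigma\in K$ with $\sigma\cup\{v\}\notin K$ span, in the barycentric subdivision of $K$, a homology $m$-manifold with the homology of $S^m$. Its fundamental class generates $H_m(K;\Z)$.
\item The link of $v$ is not isomorphic to the boundary of a convex polytope.
\end{enumerate}
\end{theorem}

For $m=2$ the link is the Br\"uckner--Gr\"unbaum sphere, and assertion~(2) is classical~\cite{GS}.

Two earlier ideas lie behind our approach. Chapoton and Manivel~\cite{CM} observed a parallel between these triangulations and the Severi varieties, and our lines imitate the entry loci in Zak's theory of secant varieties~\cite{Zak}. Kramer~\cite{Kra94} determined the point spaces of \emph{smooth} projective planes by means of characteristic classes. A triangulation does not supply the vector bundles needed for such a computation. We use instead the identity $P^2U=U^3$ for a class $U$ of degree $4$ on the space of weighted triples of points of a line, taken modulo cyclic shifts.

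Section~\ref{s_prelim} collects the known facts that we need. In Section~\ref{s_lines} we construct the lines and the space of triples and prove Theorem~\ref{thm_lines}. Section~\ref{s_power} is devoted to assertion~(1) of Theorem~\ref{thm_main}. Assertion~(2) and Corollary~\ref{cor_main} are deduced in Section~\ref{s_type}, and Section~\ref{s_conclude} lists what remains open.

\section{Preliminaries}\label{s_prelim}

In Sections~\ref{s_prelim} and~\ref{s_lines}, $K$ and $m$ are as in Theorem~\ref{thm_lines}, and $V$ is the vertex set of $K$. Simplices are subsets of $V$, the empty set included. We denote by $K[W]$ the full subcomplex on a subset $W\subseteq V$.

\begin{theorem}[Novik~\cite{Nov}, Arnoux and Marin~\cite{AM}; see~{\cite[Section 2]{Gai15}}]\label{thm_known}
We have $H^*(K;\Z)\cong\Z[a]/(a^3)$ with $\deg a=m$. Moreover, $K$ satisfies \emph{complementarity}: for each $W\subseteq V$, exactly one of $W$ and $V\setminus W$ is a simplex.
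\end{theorem}

Since $\dim K=2m$, any $m+1$ vertices form a simplex. In particular, $K$ is simply connected. Fix a vertex $v$ and put
$$
V'=V\setminus\{v\},\qquad N=K[V'],\qquad L=\link(v,K)\subset N.
$$
Then $|V'|=3m+2$ and $V'\notin N$. For $\sigma\subseteq V'$, complementarity gives
\begin{equation}\label{eq_dual}
\sigma\in N\iff V'\setminus\sigma\notin L.
\end{equation}

The first assertion of the next lemma is the tightness property of~\cite{BK92}.

\begin{lem}\label{lem_tight}
\begin{enumerate}
\item Let $X$ be either $|N|\setminus|L|$ or $|K[W]|$, where $W\notin K$ and $W\ne V$. Then $X$ has the homology of $S^m$, and $H_m(X)\to H_m(K)$ is an isomorphism.
\item The space $|N|$ is an orientable homology $2m$-manifold with boundary $|L|$, and $H^*(N,L)\cong\widetilde H^*(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be a contractible subcomplex of $K$. By duality, $H_j(|K|,|K|\setminus|T|)\cong H^{2m-j}(T)$. This group vanishes for $j\ne2m$, and for $j=2m$ it is generated by the image of $[K]$. So $|K|\setminus|T|$ has the properties required in~(1). If $T$ is the closed star of $v$, this complement is $|N|\setminus|L|$. If $T$ is the simplex $V\setminus W$, it deformation retracts onto $|K[W]|$.

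A simplex of $N\setminus L$ has the same link in $N$ as in $K$. For a nonempty simplex of $L$, the link in $N$ is a homology sphere with one vertex deleted, so it is acyclic. Finally, $|N|/|L|$ is obtained from $|K|$ by collapsing the star of $v$. This proves~(2).
\end{proof}

\section{Lines and triples of points}\label{s_lines}

\subsection{The complexes $\Phi_k$}
Consider the cone
$$
C=\bigl\{x\in\R_{\ge0}^{V'}\colon \supp x\in N\bigr\}.
$$
We identify $C\setminus\{0\}$ with $\R\times|N|$ and write $[x]\in|N|$ for the projection of a point $x\ne0$. Vectors are multiplied and divided coordinatewise, and $\one=(1,\dots,1)$. For $k=2,3$, put
$$
\Phi_k=\bigl\{(x_1,\dots,x_k)\in C^k\colon x_1+\dots+x_k=\one\bigr\}.
$$
This is a subcomplex of a product of simplices. Its open cells are obtained by prescribing the supports $\sigma_i=\supp x_i$, which may be any simplices of $N$ with union $V'$. Multiplication by positive vectors gives a homeomorphism
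\begin{equation}\label{eq_open}
\Phi_k\times\R_{>0}^{V'}\cong\bigl\{(x_1,\dots,x_k)\in C^k\colon \supp(x_1+\dots+x_k)=V'\bigr\}.
\end{equation}
It preserves supports and commutes with permutations of the $x_i$. The right-hand side is open in $C^k$.

\begin{propos}\label{pr_spheres}
The complexes $\Phi_2$ and $\Phi_3$ have the integral homology of $S^m$ and $S^{2m+1}$, respectively.
\end{propos}

\begin{proof}
Let $A$ be the augmented chain complex of $N$, with a simplex $\sigma$ placed in degree $|\sigma|$. Let $A_W\subseteq A$ be the subcomplex corresponding to $N[W]$. Then $A$ is the complex of Borel--Moore cellular chains of $C$. By~\eqref{eq_open}, the cellular chain complex of $\Phi_k$, with degrees raised by $3m+2$, is
$$
B_k=A^{\otimes k}\Big/\sum_{W\subsetneq V'}A_W^{\otimes k}.
$$
Form the double complex $E(k)$ with columns
$$
E(k)_p=\bigoplus_{J\subseteq V',\ |J|=p}A_{V'\setminus J}^{\otimes k},
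$$
the maps $E(k)_p\to E(k)_{p-1}$ being alternating sums of inclusions. A basis element $\sigma_1\otimes\dots\otimes\sigma_k$ occurs in the summands with $J\subseteq V'\setminus\bigcup_i\sigma_i$. Its copies form the augmented chain complex of a simplex, which is acyclic unless $\bigcup_i\sigma_i=V'$. Hence $E(k)$ is a resolution of $B_k$.

Consider the spectral sequence starting with the homology of the columns. The homology of $A_W$ is $\Z$ in degree $0$ if $W=\varnothing$, and is zero if $W$ is a nonempty simplex. If $W\notin N$, then by Lemma~\ref{lem_tight} it is $\Z$ in degree $m+1$ and maps isomorphically onto the homology of $A$. By~\eqref{eq_dual}, we have $V'\setminus J\notin N$ exactly when $J\in L$. So the first page consists of
\begin{itemize}
\item one group $\Z$ at $(p,q)=(3m+2,0)$, and
\item the augmented chain complex of $L$ in the row $q=k(m+1)$, with $J\in L$ in position $p=|J|$.
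\end{itemize}
Since $L$ has the homology of $S^{2m-1}$, the homology of this row is $\Z$ at $p=2m$. After subtracting $3m+2$, the two remaining groups have total degrees $0$ and $k(m+1)-m-2$. The latter number is at least $2$, so there are no further differentials.
\end{proof}

\subsection{Lines}

\begin{propos}\label{pr_line}
The complex $\Phi_2$ is a homology $m$-manifold. The map $(x_1,x_2)\mapsto[x_1]$ is a homeomorphism of $\Phi_2$ onto the subcomplex described in Theorem~\ref{thm_lines}(1). The pullbacks of $a$ under the maps $[x_1]$ and $[x_2]$ are opposite generators of $H^m(\Phi_2;\Z)$.
\end{propos}

\begin{proof}
If two simplices of $N$ cover $V'$, then neither belongs to $L$, by~\eqref{eq_dual}. Hence~\eqref{eq_open} identifies $\Phi_2\times\R^{3m+2}$ with an open subset of $(\R\times(|N|\setminus|L|))^2$. So $\Phi_2$ is a homology manifold of dimension $2(2m+1)-(3m+2)=m$.

Using the coordinate $x=x_1$, we regard $\Phi_2$ as a subcomplex of the cube $[0,1]^{V'}$. By~\eqref{eq_dual}, a point $x$ belongs to $\Phi_2$ if and only if $\supp x\in N$ and $\{w\colon x_w=1\}\notin L$. Equivalently, all the sets $\{w\colon x_w\ge s\}$ with $0<s\le1$ belong to $N\setminus L$. These sets form a chain, and $x$ is a convex combination of their indicator vectors. Thus $\Phi_2$ is the order complex of the poset $N\setminus L$. The map $x\mapsto[x]$ takes it homeomorphically onto the subcomplex spanned by the barycentres of the simplices in $N\setminus L$.

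This subcomplex is a deformation retract of $|N|\setminus|L|$. By Lemma~\ref{lem_tight}, $a$ restricts to a generator on it. The involution $(x_1,x_2)\mapsto(x_2,x_1)$ has no fixed points, since $V'\notin N$. Its Lefschetz number is therefore zero. As $m$ is even, it acts on $H^m(\Phi_2)$ by $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lines}]
Assertion~(1) follows from Propositions~\ref{pr_spheres} and~\ref{pr_line}.

Suppose that $L$ is the boundary of a simplicial $2m$-polytope, whose vertices we may take in general position. Its Gale diagram consists of vectors $g_w\in\R^{m+1}$, $w\in V'$, in general position. A set belongs to $L$ if and only if the convex hull of the vectors indexed by its complement contains $0$. Let $\sigma$ be the set of indices of the vectors lying on one side of a generic linear hyperplane. Then neither $\sigma$ nor $V'\setminus\sigma$ belongs to $L$, so $\sigma\in N\setminus L$ by~\eqref{eq_dual}.

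Such sets $\sigma$ are the vertices of the zonotope $\sum_w[0,g_w]$. Its boundary is a cubical $m$-sphere, which thus lifts to a subcomplex of $\Phi_2\subset[0,1]^{V'}$. A connected homology $m$-manifold has no proper subcomplex homeomorphic to $S^m$, so this lift is the whole of $\Phi_2$. We now count vertices. A generic arrangement of $3m+2$ linear hyperplanes in $\R^{m+1}$ has $2\sum_{j=0}^m\binom{3m+1}{j}$ chambers. Let $\ell$ be the number of simplices of $L$. By~\eqref{eq_dual}, $N$ has $2^{3m+2}-\ell$ simplices. Therefore
$$
2\sum_{j=0}^m\binom{3m+1}{j}=2^{3m+2}-2\ell .
$$
The polytope is neighborly, so its face numbers are those of the cyclic polytope. For $m=2,4,8$ this gives $\ell=97$, $6721$, $29193217$. The right-hand side then equals $62$, $2942$, $8722430$, while the left-hand side equals $58$, $2186$, $3615562$. This contradiction proves~(2).
\end{proof}

\subsection{Triples}
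Indices of triples are taken modulo $3$. Put
$$
S_i=\{x\in\Phi_3\colon x_i=0\},\qquad
O_i=\{x\in\Phi_3\colon \supp(x_{i+1}+x_{i-1})=V'\}.
$$
Each $S_i$ is a copy of $\Phi_2$. The set $O_i$ is an open neighborhood of $S_i$, and it is disjoint from $S_j$ for $j\ne i$ because $V'\notin N$. With $y=x_{i+1}+x_{i-1}$, the map $x\mapsto\bigl((x_{i+1}/y,\,x_{i-1}/y),\,x_i/y\bigr)$ is a support-preserving homeomorphism
\begin{equation}\label{eq_prod}
(O_i,S_i)\cong(\Phi_2\times C,\ \Phi_2\times\{0\}).
\end{equation}

\begin{propos}\label{pr_local}
Extension by zero $H_c^{2m+1}(O_i)\to H^{2m+1}(\Phi_3)$ is an isomorphism for any coefficients.
\end{propos}

\begin{proof}
We may take $i=3$. The cells of $O_3$ are those with $\sigma_1\cup\sigma_2=V'$. So the map in question is dual to the one induced by the projection $B_3\to B_2\otimes A$. This projection lifts to the map of resolutions $E(3)\to E(2)\otimes A$ given by the inclusions $A_W\subseteq A$ in the last factor. By Lemma~\ref{lem_tight}, the latter map is an isomorphism between the rows $q=3(m+1)$ of the first pages. These rows produce the group $\Z$ in degree $2m+1$ on both sides. The only other entry in the spectral sequence of $E(2)\otimes A$ is a group $\Z$, coming from $J=V'$, in degree $m+1$. As $m\ge2$, no differential connects the two. Thus we get an isomorphism in homology in degree $2m+1$. All the homology groups involved are free, and the proposition follows.
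\end{proof}

\section{The reduced power}\label{s_power}

From now on $m=4$. In this section all cohomology is taken with coefficients in $\F_3$.

\subsection{The class $U$}
Put $\Phi=\Phi_3$, $S=S_1\sqcup S_2\sqcup S_3$, and $M=\Phi\setminus S$. By~\eqref{eq_open}, $M\times\R^{14}$ is an open subset of $(\R\times|N|)^3$. Hence $M$ is an orientable noncompact homology $13$-manifold with boundary. The boundary $\partial M$ consists of the points at which some $\supp x_i$ belongs to $L$.

The group $G=\Z/3$ acts on $\Phi$ by cyclic shifts. The action is free, since $V'\notin N$. It preserves the orientation of $M$, since $|G|$ is odd. We denote the quotients by $\oPhi$, $\oS$, $\oM$, the covering map by $\pi$, and the transfer by $\tr$. Note that $\oS\cong\Phi_2$ and $H^*_c(\oM)=H^*(\oPhi,\oS)$.

Write $H^*(BG)=\Lambda[u]\otimes\F_3[t]$, where $\deg u=1$ and $\deg t=2$. The finite complex $\Phi$ has the homology of $S^9$, so the spectral sequence of the covering gives
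$$
H^*(\oPhi)=\Lambda[u]\otimes\F_3[t]/(t^5).
$$
Every finite $\F_3[G]$-module has a filtration with trivial factors, so $H^{10}(\oPhi)$ vanishes with coefficients in any such module. Hence the augmentation $\F_3[G]\to\F_3$ induces a surjection on $H^9(\oPhi)$. In other words,
\begin{equation}\label{eq_tr}
\tr\colon H^9(\Phi)\to H^9(\oPhi)\ \text{ is an isomorphism.}
\end{equation}

The inclusion $\oS\subset\oPhi$ lifts to $\Phi$, so it induces the zero map on $H^4$. The exact sequence of the pair $(\oPhi,\oS)$ now yields isomorphisms $H^j_c(\oM)\cong H^j(\oPhi)$ for $j=1,9$, and an exact sequence
$$
0\to H^4(\oS)\xrightarrow{\ \delta\ }H^5_c(\oM)\to H^5(\oPhi)\to0.
$$
We regard $u$ as a class in $H^1_c(\oM)$, and we let $s$ be a generator of the image of $\delta$. Since $P^1(ut^2)=2ut^4\ne0$, we obtain
\begin{equation}\label{eq_ker}
\ker\bigl(P^1\colon H^5_c(\oM)\to H^9_c(\oM)\bigr)=\F_3\, s.
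\end{equation}

Let $\int\colon H^{13}_c(\oM,\partial\oM)\to\F_3$ be evaluation on the fundamental class. By Poincar\'e--Lefschetz duality for homology manifolds~\cite[Chapter V]{Bre}, the pairing $\int\alpha\gamma$ identifies $H^4(\oM,\partial\oM)$ with the dual of $H^9_c(\oM)\cong\F_3$. Choose a generator $U\in H^4(\oM,\partial\oM)$. Thus
\begin{equation}\label{eq_U}
\int U\gamma\ne0\quad\text{for every nonzero }\gamma\in H^9_c(\oM).
\end{equation}
Let $e\in H^4(\oM)$ be the image of $U$.

\subsection{Two nonzero products}

\begin{propos}\label{pr_products}
We have $\int U^2s\ne0$, and the class $eu\in H^5_c(\oM)$ is nonzero.
\end{propos}

\begin{proof}
Let $a_i\in H^4(\Phi\setminus S_i)$ be the pullback of $a$ under the map $x\mapsto[x_i]$. By Proposition~\ref{pr_line},
\begin{equation}\label{eq_b}
b_i=a_{i+1}|_{S_i}=-a_{i-1}|_{S_i}
\end{equation}
is a generator of $H^4(S_i)$. Put $s_i=\delta b_i\in H^5(\Phi,S)=H^5_c(M)$. The classes $s_1,s_2,s_3$ are linearly independent, since $H^4(\Phi)=0$. We may take $s=\tr s_1$.

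\smallskip
\textsl{Step 1: the first product.}
By~\eqref{eq_prod}, the open subset $O_1\setminus S_1$ of $M$ is $\Phi_2\times\R\times|N|$, and its boundary is $\Phi_2\times\R\times|L|$. On this subset $a_1$ is the pullback of $a$ from $|N|$. Up to sign, $s_1$ is the extension by zero of $b_1\times\rho\times1$, where $\rho$ generates $H^1_c(\R)$.

Let $\tilde a\in H^4(N,L)$ be the class corresponding to $a$. The pair $(N,L)$ has no cohomology in lower degrees. Hence $\pi^*U$ restricts on $O_1\setminus S_1$ to $\mu\tilde a$ for some $\mu\in\F_3$. The class $\tilde aa=\tilde a^2$ generates $H^8(N,L)$, because $a^2$ generates $H^8(K)$. Therefore
\begin{equation}\label{eq_mu}
\int_M\pi^*U\cdot a_1s_1=\pm\mu,\qquad \int_M(\pi^*U)^2\, s_1=\pm\mu^2 .
\end{equation}

The class $b_1\times\rho\times a$ generates $H^9_c(O_1\setminus S_1)$, and its image generates $H^9_c(O_1)$. By Proposition~\ref{pr_local}, $a_1s_1$ generates $H^9_c(M)\cong H^9(\Phi)$. So $\tr(a_1s_1)\ne0$ by~\eqref{eq_tr}. The first integral in~\eqref{eq_mu} equals $\int U\tr(a_1s_1)$, which is nonzero by~\eqref{eq_U}. Thus $\mu\ne0$. The second integral equals $\int U^2s$, which is therefore nonzero as well.

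\smallskip
\textsl{Step 2: the class $\pi^*e$.}
Since $H^4(\Phi)=0$, the group $H^4(M)$ embeds in
$$
H^5(\Phi,M)\cong\bigoplus_iH^5(O_i,O_i\setminus S_i)\cong\bigoplus_iH^4(N).
$$
So a class in $H^4(M)$ is determined by its restrictions to three slices $\{\mathrm{pt}\}\times(C\setminus\{0\})\subset O_i$. The class $a_j$ restricts to $a$ on the $j$th slice. It restricts to zero on the other two, because there it extends over the contractible set $\{\mathrm{pt}\}\times C$. The $G$-invariant class $\pi^*e$ restricts to $\mu a$ on each slice. Hence
$$
\pi^*e=\mu(a_1+a_2+a_3).
$$

\smallskip
\textsl{Step 3: the second product.}
Since $H^1(\Phi)=0$, we have $\pi^*u=\delta\varepsilon$ for a function $\varepsilon$ taking a constant value $\varepsilon_i\in\F_3$ on each $S_i$. A path joining a point of $S_i$ to its shift in $S_{i+1}$ projects to a loop whose monodromy is a generator of $G$, the same for all $i$. Replacing $u$ by $-u$ if necessary, we get $\varepsilon_{i+1}-\varepsilon_i=1$ for all $i$.

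Subtracting a constant from $\varepsilon$ does not change $\delta\varepsilon$. The function $\varepsilon-\varepsilon_j$ vanishes on $S_j$, and $a_j$ is defined on $\Phi\setminus S_j$. Consequently,
$$
a_j\cdot\delta\varepsilon=\sum_{i\ne j}(\varepsilon_i-\varepsilon_j)\,\delta(a_j|_{S_i}).
$$
Summing over $j$ and using~\eqref{eq_b}, we find
$$
\pi^*(eu)=\mu\sum_i\bigl((\varepsilon_i-\varepsilon_{i+1})-(\varepsilon_i-\varepsilon_{i-1})\bigr)s_i=-2\mu(s_1+s_2+s_3)\ne0. \qedhere
$$
\end{proof}

\subsection{Wu classes}
We recall two standard facts.

First, let $X$ be an oriented topological $d$-manifold without boundary, and let $\tau_X$ be the Thom class of its tangent microbundle. Define $q(X)=1+q_1+q_2+\cdots$, where $\deg q_j=4j$, by $P\tau_X=q(X)\tau_X$. Wu's formula states that
\begin{equation}\label{eq_Wu}
\int_XP\gamma=\int_XP^{-1}\bigl(q(X)\bigr)\,\gamma,\qquad\gamma\in H^*_c(X).
\end{equation}
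See~\cite[\S\S\,11, 19]{MS}; the proof uses only the Thom class and Poincar\'e duality.

Second, a class $\tau$ of degree $d$ on a space or a pair $T$ has an equivariant cube $\tau^{\otimes3}\in H^{3d}_G(T^3)$. If $P\tau=\tau$ and the Bockstein of $\tau$ vanishes, then $\tau^{\otimes 3}$ restricts to $\pm t^d\tau$ on the diagonal~\cite[Chapter VII]{SE}. Classes in $H^*_G(T^3)$ are detected by restriction to the diagonal together with restriction to $H^*(T^3)$, see~\cite[\S\,3]{Qui}. Since $Pt=t(1+t^2)$, for such $\tau$ we get
\begin{equation}\label{eq_cube}
P(\tau^{\otimes3})=(1+t^2)^d\,\tau^{\otimes3}.
\end{equation}

\begin{propos}\label{pr_Wu}
Suppose that $P^1a=0$. Then $\int P^j\gamma=0$ for $j=1,2$ and all $\gamma\in H_c^{13-4j}(\oM,\partial\oM)$.
\end{propos}

\begin{proof}
Every vertex link of $K$ contains the full $2$-skeleton on its vertices, so it is simply connected. By Edwards' theorem~\cite{Edw}, a polyhedral homology manifold of dimension at least $5$ with this property is a topological manifold. Thus $|K|$ is one. The assumption $P^1a=0$ and~\eqref{eq_Wu} give $q_1(K)=0$.

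The $9$-manifold $X=\R\times(|N|\setminus|L|)$ is the product of $\R$ with an open subset of $|K|$, and it has the cohomology of $S^4$. Hence $q(X)=1$, that is, $P\tau_X=\tau_X$. The Bockstein of $\tau_X$ vanishes, since $X$ is orientable.

By~\eqref{eq_open}, $\Omega=(M\setminus\partial M)\times\R^{14}$ is an open $G$-invariant subset of $X^3$, with $G$ acting trivially on $\R^{14}$. The action on $\Omega$ is free. Under the equivalence $\Omega\times_GEG\simeq\Omega/G$, the Thom class of the tangent microbundle of $\Omega/G$ is the restriction of $\tau_X^{\otimes3}$. By~\eqref{eq_cube},
$$
q(\Omega/G)=(1+t^2)^9=1+t^{18}.
$$
In particular, $q_1(\Omega/G)=q_2(\Omega/G)=0$. By~\eqref{eq_Wu}, the operations $P^1$ and $P^2$ into $H_c^{27}(\Omega/G)$ have zero integral. It remains to note that the suspension isomorphism $H_c^*(\oM,\partial\oM)\cong H_c^{*+14}(\Omega/G)$ commutes with $P$.
\end{proof}

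\subsection{Proof of Theorem~\ref{thm_main}(1)}
Assume that $P^1a=0$. Since $\deg u=1$, we have $Pu=u$. Apply Proposition~\ref{pr_Wu} to the class $U^2u$ of degree $9$:
$$
0=\int P^1(U^2u)=2\int U\cdot P^1U\cdot u=2\int U\cdot P^1(eu).
$$
By~\eqref{eq_U}, $P^1(eu)=0$. By~\eqref{eq_ker} and Proposition~\ref{pr_products}, it follows that $eu=\pm s$. Using Proposition~\ref{pr_products} once more, we obtain
$$
\int U^3u=\pm\int U^2s\ne0.
$$
On the other hand, $U$ has degree $4$, so $U^3=P^2U$. Proposition~\ref{pr_Wu}, applied to the class $Uu$ of degree $5$, gives
$$
\int U^3u=\int P^2(Uu)=0.
$$
This contradiction shows that $P^1a\ne0$. \qed

\section{Homotopy type and the Pontryagin number}\label{s_type}

Let $\iota$ be the generator of $\pi_4(S^4)$, and let $\nu\in\pi_7(S^4)$ be the attaching map of the top cell of $\HP^2$, normalized to have Hopf invariant $1$. Its suspension generates $\pi_8(S^5)\cong\Z/24$. The kernel of the suspension is generated by the Whitehead square $[\iota,\iota]$, which has Hopf invariant $\pm2$. Hence an element of $\pi_7(S^4)$ is determined by its Hopf invariant and its suspension.

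\begin{proof}[Proof of Theorem~\ref{thm_main}(2)]
The complex $K$ is simply connected and has the cohomology ring of $\HP^2$. So $K\simeq S^4\cup_\alpha e^8$, where $\alpha$ has Hopf invariant $1$. Write $\Sigma\alpha=c\,\Sigma\nu$ with $c\in\Z/24$. The operations $Sq^4$ and $P^1$ on the mapping cone depend additively on $\Sigma\alpha$, and both are nonzero for $\HP^2$. Since $Sq^4a=a^2\ne0$, the number $c$ is odd. By assertion~(1), it is not divisible by $3$.

Choose an integer $n$ prime to $r$ with $nc\equiv1\pmod{24}$. The elements $(n\iota)\circ\nu$ and $n^2\alpha$ both have Hopf invariant $n^2$. Their suspensions are $n\,\Sigma\nu$ and $n^2c\,\Sigma\nu$, which coincide. So these two elements are equal. Therefore the self-map of $S^4$ of degree $n$ extends to a map $\HP^2\to K$ that has degree $n^2$ on the top cell. This map induces an isomorphism in homology with coefficients in $\Z/r$. When $r$ is a prime $p$, it induces an isomorphism in $p$-local homology, and hence an equivalence of the $p$-localizations.
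\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
The generator of $H^4(Y_k;\F_3)$ is the Thom class of $\xi_k$. The operation $P^1$ multiplies it by the reduction of $\pm p_1(\xi_k)$, see~\cite[\S\,19]{MS}. Thus $P^1$ vanishes on $Y_k$ exactly when $3$ divides $2k-1$, that is, when $k\equiv2\pmod3$. The first claim now follows from Theorem~\ref{thm_main}(1).

A $15$-vertex combinatorial $8$-manifold other than the sphere is PL homeomorphic to some $Y_k$, by~\cite{BK87,Kra03}. By the first claim, $2k-1$ is prime to $6$. Hence $(2k-1)^2\equiv1\pmod{24}$ and $p_1^2[Y_k]\equiv4\pmod{96}$.
\end{proof}

\section{Concluding remarks and open questions}\label{s_conclude}

The six homotopy types in dimension $8$ correspond to the odd residues $c\in\Z/24$ up to sign, and $\HP^2$ corresponds to $c=\pm1$. We have excluded $c=\pm3$ and $c=\pm9$. The argument of Section~\ref{s_type} shows that the other four types have the same localization at every prime. So any further step towards Conjecture~\ref{conj} needs an invariant that is not determined by these localizations.

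\begin{question}
Can a $15$-vertex triangulation have $c=\pm5$, $\pm7$, or $\pm11$?
\end{question}

In dimension $16$, the suspension of the attaching map is described by an odd residue $c\in\Z/240$. As in Section~\ref{s_type}, the complex is locally equivalent to $\OP^2$ at all primes if and only if $c$ is prime to $15$. The constructions of Section~\ref{s_lines} are available here. However, the $3$-primary part of $c$ is not detected by reduced powers, and cyclic shifts of triples carry no $5$-primary information.

\begin{question}
Is every $27$-vertex homology $16$-manifold that is not a homology sphere locally equivalent to $\OP^2$ at the primes $3$ and $5$?
\end{question}

\end{document}
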